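# Two-sided γ-positivity of simple permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Adin, Bagno, Eisenberg, Reches and Sigron that the joint distribution of descents and inverse descents on simple permutations is γ-positive. We determine exactly which γ-coefficients are nonzero, and we prove both results for signed permutations as well. This strengthens the γ-positivity theorem of Foata and Schützenberger and its two-sided refinement by Lin.

## 1. Previous work and new results

Foata and Schützenberger [FS, Théorème 5.6] proved that the Eulerian polynomial $\sum_{\pi\in\mathfrak S_n}s^{\operatorname{des}\pi}$ is a nonnegative integer combination of the polynomials $s^i(1+s)^{n-1-2i}$.

Write $\operatorname{ides}\pi=\operatorname{des}\pi^{-1}$. The *enumerator* of a set of permutations is $\sum s^{\operatorname{des}\pi}t^{\operatorname{ides}\pi}$. Put
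$$a=1+st,\qquad b=s+t,\qquad c=st,\tag{1}$$
and give $a,b,c$ the weights $1,1,2$. A polynomial is *γ-positive of weight $m$* if it is a nonnegative integer combination of the monomials $c^ib^ja^k$ with $2i+j+k=m$. Setting $t=1$ gives an expansion of the Foata–Schützenberger form.

A *block* of a permutation is an interval of positions whose image is an interval. A permutation is *simple* if its only nonempty blocks are the singletons and the whole domain. Let $A_n$ be the enumerator of $\mathfrak S_n$, and for $n\ge4$ let $C_n$ be that of its simple permutations.

The best previous results in this direction are the following.

* Lin [L] proved Gessel's conjecture that $A_n$ is γ-positive, together with its type B analogue. He used recurrences of Visontai [V].
* Fu, Lin and Zeng [FLZ] proved γ-positivity for separable permutations.
* Adin, Bagno, Eisenberg, Reches and Sigron [ABERS] extended this to permutations built by substitution from simple permutations of length at most 5. They conjectured that every $C_n$ is γ-positive, checked this for $n\le12$, and showed that it implies Lin's theorem. The conjecture was restated and used as a hypothesis in [BERS].

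We prove this conjecture in a sharp form. To my knowledge, even the case $t=1$ was not known.

**Theorem A.** For every $n\ge4$, the polynomial $C_n$ is γ-positive of weight $n-1$. The coefficient of $c^ib^ja^k$, where $2i+j+k=n-1$, is strictly positive if and only if
$$(i+1)(i+j+1)\ge n+2\quad\text{and}\quad(i+1)(i+k+1)\ge n.$$

A *signed permutation* of rank $n$ is a permutation $w$ of $\{-n,\dots,n\}$ with $w(-u)=-w(u)$. Its type B descent number is $\#\{0\le u<n:w(u)>w(u+1)\}$. This is half its descent number as a permutation of length $2n+1$. Call $w$ *simple* if it is simple as a permutation of that length.

Using type B descents of $w$ and $w^{-1}$, let $B_n$ enumerate all signed permutations of rank $n$. For $n\ge2$, let $E_n$ enumerate the simple ones.

**Theorem B.** For every $n\ge2$, the polynomial $E_n$ is γ-positive of weight $n$. The coefficient of $c^ib^ja^k$, where $2i+j+k=n$, is strictly positive if and only if
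$$(2i+1)(2i+2j+1)\ge 2n+3\quad\text{and}\quad(2i+1)(2i+2k+1)\ge 2n+1.$$

Section 6 deduces both of Lin's theorems and several refinements. In particular, γ-positivity holds separately for each shape of substitution decomposition tree.

**Method.** The series $\sum C_ny^n$ is a rational function minus the compositional inverse of $\sum A_nx^n$ [AAK, ABERS]. We transfer a linear partial differential equation to this inverse. The resulting equation is nonlinear, but it can be arranged so that all its nonlinear terms are positive. Its linear part has two coefficients that may be negative, and a counting argument shows that they are nonnegative on every monomial that occurs. The idea of removing negative coefficients by a support condition is Lin's.

## 2. Differential equations

The lexicographically least monomial of $(st)^i(s+t)^j(1+st)^k$ is $s^it^{i+j}$, with coefficient 1. Hence expansions of a fixed weight are unique, and the expansion of an integer polynomial has integer coefficients.

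We may therefore treat $a,b,c$ as independent variables, identifying a homogeneous polynomial of known weight with its specialization (1).

For polynomials and formal series, $f\succeq0$ means that all coefficients are nonnegative, with $a,b,c$ independent. For pairs it is meant componentwise. A prime denotes $\partial/\partial y$.

Define the commuting derivations $I=c\,\partial_c$ and $\partial=\partial_a+\partial_b$, and put
$$\begin{aligned}
\Lambda&=(a+b)(I^2+c\,\partial^2)+(ab+4c)\,\partial I+2c\,\partial,\\
\Omega&=2(a+b)I+(ab+4c)\,\partial.
\end{aligned}$$
Write $\nabla f=(If,\partial f)$, and define a symmetric bilinear form on pairs by
$$\langle(u_1,v_1),(u_2,v_2)\rangle=(a+b)(u_1u_2+c\,v_1v_2)+\tfrac12(ab+4c)(u_1v_2+u_2v_1).$$
We abbreviate $\langle\mathbf u,\mathbf u\rangle$ to $\|\mathbf u\|^2$. All these operations preserve $\succeq0$. Moreover,
$$\Lambda(f_1f_2)=f_1\Lambda f_2+f_2\Lambda f_1+2\langle\nabla f_1,\nabla f_2\rangle.\tag{2}$$

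We use two known identities. The first is due to Carlitz, Roselle and Scoville [CRS]; for the second see [V]:
$$\frac{st\,A_n}{((1-s)(1-t))^{n+1}}=\sum_{i,j\ge1}\binom{ij+n-1}{n}s^it^j\qquad(n\ge1),$$
$$\frac{B_n}{((1-s)(1-t))^{n+1}}=\sum_{i,j\ge0}\binom{2ij+i+j+n}{n}s^it^j\qquad(n\ge0).$$
The next lemma is a form of the recurrences in [V].

**Lemma 1.** The polynomials $A_n$ and $B_n$ are homogeneous in $a,b,c$, of weights $n-1$ and $n$. The series $F=\sum_{n\ge1}A_nx^n$ and $G=\sum_{n\ge0}B_nx^n$ satisfy
$$(1-(a-b)x)F_x=1+(\Lambda+\Omega+a+b)F,\tag{3}$$
$$(1-(a-b)x)G_x=(2\Lambda+\Omega+a)G.\tag{4}$$

*Proof.* For $f\in\mathbb Q[a,b,c^{1/2}]$ homogeneous of weight $m$, let $\hat f$ be its specialization divided by $((1-s)(1-t))^m$. Then $\hat f=f(\hat a,\hat b,\hat c)$.

With $\xi=s/(1-s)$ and $\eta=t/(1-t)$, we have
$$\hat b=\hat a-1=\xi+\eta+2\xi\eta,\qquad \hat c=\xi(1+\xi)\eta(1+\eta),\qquad st\,\partial_s\partial_t=\hat c\,\partial_\xi\partial_\eta.$$
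The derivatives satisfy
$$\hat a_{\xi\eta}=2,\quad \hat a_\xi\hat a_\eta=\hat c_{\xi\eta}=\hat a+\hat b,\quad \hat c_\xi\hat c_\eta=(\hat a+\hat b)\hat c,\quad \hat a_\xi\hat c_\eta+\hat a_\eta\hat c_\xi=\hat a\hat b+4\hat c.$$
The chain rule gives $st\,\partial_s\partial_t\hat f=\widehat{\Lambda f}$. Also $\hat f=\widehat{(a-b)f}$.

Apply $(n+1)\binom{r+n}{n+1}=(r+n)\binom{r+n-1}{n}$ to the two quoted identities, with $r=ij$ and $r=2(i+\frac12)(j+\frac12)+\frac12$ respectively. By induction from $A_1=B_0=1$, we obtain homogeneity and
$$\begin{aligned}
(n+1)\,cA_{n+1}&=\bigl(\Lambda+n(a-b)\bigr)(cA_n),\\
(n+1)\,c^{1/2}B_{n+1}&=\bigl(2\Lambda+(n+\tfrac12)(a-b)\bigr)(c^{1/2}B_n).
\end{aligned}$$
Since $c^{-e}\Lambda c^{e}=\Lambda+e\Omega+e^2(a+b)$, these are (3) and (4). ∎

## 3. Combinatorial input

Fix the notation
$$\alpha=ay,\quad z=cy^2,\quad g=1-z,\quad Q=1+\alpha+z,\quad Z_0=\frac gQ,\quad X_0=yZ_0.$$
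Under (1) we have $Q=(1+y)(1+sty)$ and
$$Z_0=1-\frac y{1+y}-\frac{sty}{1+sty},\qquad X_0=\frac y{1+y}+\frac y{1+sty}-y.\tag{5}$$
Let $X(y)$ be the compositional inverse of $F$. Put $C=\sum_{n\ge4}C_ny^n$ and $E=\sum_{n\ge2}E_ny^n$.

The *inflation* $\sigma[\pi_1,\dots,\pi_m]$ replaces the entries of $\sigma$ by blocks with patterns $\pi_1,\dots,\pi_m$. Both des and ides are additive over $\sigma,\pi_1,\dots,\pi_m$. Inflations of $12$ and $21$ are called sums ($\oplus$) and skew sums ($\ominus$).

The substitution decomposition theorem [AAK, Theorem 1] says that a permutation of length at least 2 has exactly one of the following forms, and has it uniquely:

* $\pi_1\oplus\pi_2$, where $\pi_2$ is not a sum;
* $\pi_1\ominus\pi_2$, where $\pi_2$ is not a skew sum;
* $\sigma[\pi_1,\dots,\pi_m]$, where $\sigma$ is simple and $m\ge4$.

The first identity in the next lemma is from [ABERS, §5].

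**Lemma 2.** We have $X=X_0-C$ and $1/(G\circ X)=Z_0-E$. In particular, $C_n$ and $E_n$ are homogeneous polynomials in $a,b,c$, of weights $n-1$ and $n$.

*Proof.* By the first two cases of the decomposition, non-sums have generating function $F/(1+F)$, and non-skew-sums have generating function $F/(1+stF)$. Thus
$$F=x+\frac{F^2}{1+F}+\frac{stF^2}{1+stF}+C\circ F.$$
By (5), this is the first identity.

Signed permutations are the permutations of odd length fixed by the half-turn $\pi\mapsto\pi^*$ of the permutation matrix. The half-turn preserves des and ides.

If a signed permutation is a sum, its sequence of indecomposable summands is symmetric and has odd length. So it is uniquely $\pi^*\oplus w\oplus\pi$, with $\pi$ a non-sum and $w$ an arbitrary signed permutation, possibly of rank 0. The same holds for skew sums, with an extra weight $st$.

In the third case, uniqueness forces $\sigma^*=\sigma$ and $\pi_{m+1-u}=\pi_u^*$. Then $m=2r+1$ with $r\ge2$. The middle block is an arbitrary signed permutation, and the last $r$ blocks are arbitrary permutations. Hence
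$$G=1+\Bigl(\frac F{1+F}+\frac{stF}{1+stF}+E\circ F\Bigr)G,$$
which is the second identity.

Homogeneity follows from Lemma 1 on giving $x$ and $y$ weight $-1$. ∎

**Lemma 3.** A simple permutation $\pi$ of length $N\ge4$ satisfies
$$(\operatorname{des}\pi+1)(\operatorname{ides}\pi+1)\ge N+2,\qquad (N-\operatorname{des}\pi)(\operatorname{ides}\pi+1)\ge N.$$

*Proof.* Cut the positions into the $\operatorname{des}\pi+1$ maximal intervals on which $\pi$ increases. Cut the values into the $\operatorname{ides}\pi+1$ maximal intervals on which $\pi^{-1}$ increases. This places the points $(u,\pi(u))$ in a grid.

Suppose the points at positions $u<v$ share a cell. Then $\pi$ and $\pi^{-1}$ map the intervals $[u,v]$ and $[\pi(u),\pi(v)]$ increasingly into each other. So $\pi(u+1)=\pi(u)+1$, contrary to simplicity.

In the same way, a point in the bottom left cell forces $\pi(1)=1$, and a point in the top right cell forces $\pi(N)=N$. Both contradict simplicity. There are therefore $N$ occupied cells and at least two empty ones.

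For the second inequality, cut the positions instead into the $N-\operatorname{des}\pi$ maximal intervals on which $\pi$ decreases. Two points in one cell would then form both an inversion and a non-inversion. ∎

## 4. Proof of Theorem A

### 4.1. Inverting the equation

Put
$$\mathbf f=(\nabla F)\circ X,\qquad \omega=(\Omega F)\circ X,\qquad \ell=(\Lambda F)\circ X.$$
For any series $Y(y)$, the chain rule and (2) give
$$\begin{aligned}
\bigl(\nabla(Y\circ F)\bigr)\circ X&=\nabla Y+Y'\mathbf f,\\
\bigl(\Omega(Y\circ F)\bigr)\circ X&=\Omega Y+\omega Y',\\
\bigl(\Lambda(Y\circ F)\bigr)\circ X&=\Lambda Y+\ell Y'+2\langle\mathbf f,\nabla Y'\rangle+\|\mathbf f\|^2Y''.
\end{aligned}\tag{6}$$
For $Y=X$ the left sides vanish, so
$$\mathbf f=-\frac{\nabla X}{X'},\qquad \omega=-\frac{\Omega X}{X'},\qquad X'\ell=-\Lambda X+\Bigl(\frac{\|\nabla X\|^2}{X'}\Bigr)'.\tag{7}$$
Substituting $x=X(y)$ in (3) gives
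$$\frac{1-(a-b)X}{X'}=1+\ell+\omega+(a+b)y.\tag{8}$$
Define $\mathcal L=\Lambda+\Omega+b-a-(a+b)\,y\partial_y$. Multiplying (8) by $X'$ and using (7), we obtain
$$X'=1+\mathcal LX-\Bigl(\frac{\|\nabla X\|^2}{X'}\Bigr)'.\tag{9}$$

### 4.2. The rational part

Define
$$\begin{gathered}
R=1-4z-2\alpha z-z^2,\qquad \kappa=\alpha+4z+\alpha z,\qquad \mathbf h=\bigl(yz(2+\alpha),\ y^2g\bigr),\\
H=by^2z+yz^2(4+\alpha),\qquad K=yz\kappa,\qquad J=z(2+4\alpha+\alpha^2)+z^2(6+2\alpha).
\end{gathered}$$
Note that $\kappa,H,K,J\succeq0$.

**Lemma 4.** The following identities hold.

1. $X_0'=R/Q^2$ and $\nabla X_0=-\mathbf h/Q^2$.
2. $\|\mathbf h\|^2=Q^2H+RK$.
3. $(K/Q^2)'-\Lambda X_0=J/Q^2$.
4. $X_0'=1+\mathcal LX_0-(K/Q^2)'$.

*Proof.* Part 1 is direct differentiation.

For part 2, write
$$\|(u,v)\|^2=(a+b)(u^2+cv^2+auv)+(4c-a^2)uv.$$
Then use the two polynomial identities
$$z(2+\alpha)^2+g^2+\alpha(2+\alpha)g=Q^2,$$
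$$\alpha Q^2+(4z-\alpha^2)(2+\alpha)g=z(4+\alpha)Q^2+\kappa R.$$

For part 3, differentiating again gives
$$Q^3I^2X_0=-yz(2+\alpha)(1+\alpha-z),\quad Q^3c\,\partial^2X_0=2yzg,\quad Q^3\partial IX_0=y^2z(3+\alpha-z).$$
Thus $(I^2+c\,\partial^2+a\,\partial I)X_0=0$, and so
$$Q^3\Lambda X_0=z\bigl[(4z-\alpha^2)(3+\alpha-z)-2gQ\bigr].$$
On the other hand,
$$Q^3(K/Q^2)'=z\bigl[(4\alpha+20z+6\alpha z)Q-2\kappa(\alpha+2z)\bigr].$$
The second expression minus the first is $JQ$.

By part 3, part 4 is equivalent to
$$Q^2\bigl[1+(\Omega+b-a)X_0-(1+(a+b)y)X_0'\bigr]=J.$$
By part 1, the left side is
$$Q^2-2(\alpha+by)z(2+\alpha)-(\alpha by+4z)g+(by-\alpha)gQ-(1+\alpha+by)R.$$
The terms containing $b$ cancel, and the rest expands to $J$. ∎

### 4.3. A positive recurrence

Put
$$M=R-Q^2C',\qquad \Phi=\frac{H+KC'+2\langle\mathbf h,\nabla C\rangle+Q^2\|\nabla C\|^2}{M}.$$
Since $X=X_0-C$, we have $X'=M/Q^2$ and $\nabla X=-(\mathbf h+Q^2\nabla C)/Q^2$. Using Lemma 4(2) and $RK=MK+Q^2KC'$, we get
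$$\frac{\|\nabla X\|^2}{X'}=\frac K{Q^2}+\Phi.\tag{10}$$
Subtracting (9) from Lemma 4(4) gives the key equation
$$\boxed{\,C'=\mathcal LC+\Phi'\,.}$$
With $\mathcal L_n=\Lambda+\Omega+b-a-n(a+b)$ and $C_3=0$, it reads
$$C_{n+1}=\frac{\mathcal L_nC_n}{n+1}+[y^{n+1}]\Phi\qquad(n\ge3).\tag{11}$$

Assume inductively that $C_m\succeq0$ for $4\le m\le n$. We show that both terms in (11) are $\succeq0$.

**The nonlinear term.** The pair $\mathbf h$ is divisible by $y^2$. Each of $K$, $\nabla C$ and the numerator of $\Phi$ is divisible by $y^4$. So $[y^{n+1}]\Phi$ is unchanged if $C$ is truncated after $y^n$, and in computing it we may assume $C\succeq0$.

Write
$$M=g-P,\qquad P=3z+2\alpha z+z^2+Q^2C'\succeq0.$$
The series $P$ has no constant term, and $1/g\succeq0$. Therefore
$$\frac gM=\sum_{r\ge0}\Bigl(\frac Pg\Bigr)^r\succeq1,\qquad \frac1M\succeq0,\qquad \frac{\mathbf h}M\succeq0.\tag{12}$$
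Hence each of the four summands of $\Phi$ is $\succeq0$.

**The linear term.** Let $\mu=c^ib^ja^k$ have weight $n-1$. Since $I\mu=i\mu$ and $ab\,\partial\mu=(ja+kb)\mu$, we have
$$\mathcal L_n\mu=\bigl(p(\mu)\,a+q(\mu)\,b\bigr)\mu+c\bigl[(a+b)\partial^2+(4i+6)\partial\bigr]\mu,\tag{13}$$
where
$$\begin{aligned}
p(\mu)&=(i+1)(i+j+1)-n-2=i^2+ij-k-2,\\
q(\mu)&=(i+1)(i+k+1)-n=i^2+ik-j.
\end{aligned}$$
Call $\mu$ *admissible* if $p(\mu),q(\mu)\ge0$. In that case $\mathcal L_n\mu\succeq0$.

Suppose $\mu$ occurs in $C_n$. Its specialization contains $s^it^{i+j}$ and $s^{i+j+k}t^{i+k}$. These terms cannot cancel, because $C_n\succeq0$. So there are simple permutations of length $n$ with $(\operatorname{des},\operatorname{ides})$ equal to $(i,i+j)$ and to $(i+j+k,i+k)$.

The first inequality of Lemma 3, applied to the first permutation, gives $p(\mu)\ge0$. The second inequality, applied to the second permutation, gives $q(\mu)\ge0$. Thus $\mathcal L_nC_n\succeq0$.

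This completes the induction. It also shows that only admissible monomials occur.

### 4.4. Every admissible monomial occurs

Let $\mu=c^ib^ja^k$ be admissible. Then $i\ge1$.

If $i=1$, admissibility means $j=k+1$. By (11) and (12),
$$C\succeq\Phi\succeq bc\,y^4+ab\,y^2IC.$$
So every monomial $bc(ab)^k$ occurs.

For $i\ge2$ we use induction on the weight. There is no cancellation in (11), so it suffices to find an admissible $\nu$ whose image under (13) contains $\mu$.

* If $k\ge\max(j,1)$, take $\nu=\mu/a$. Then $p(\nu)=p(\mu)+1>0$ and $q(\nu)=i^2+i(k-1)-j\ge0$.
* If $j>k$, take $\nu=\mu/b$. Then $q(\nu)=q(\mu)+1>0$ and $p(\nu)=i^2-2+i(j-1)-k\ge0$.
* If $j=k=0$, take $\nu=c^{i-1}b$. It is admissible, and the last term of (13) produces $\mu$.

Theorem A is proved. ∎

**Example.** Recurrence (11) gives
$$C_4=bc,\quad C_5=6c^2,\quad C_6=ab^2c+(5a+14b)c^2,\quad C_7=(a^2+40ab+16b^2)c^2+110c^3.$$
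The first three agree with [ABERS]. At $s=t=1$ we recover the known counts $2,6,46,338$ of simple permutations.

## 5. Proof of Theorem B

By (7), (10) and Lemma 4(3),
$$\mathbf f=\frac{\mathbf h+Q^2\nabla C}M,\qquad \|\mathbf f\|^2=\frac{K+Q^2\Phi}M,\qquad \ell=\frac{J+Q^2(\Lambda C+\Phi')}M.\tag{14}$$
By Theorem A and (12), all three are $\succeq0$. They are also divisible by $y^2$. The argument for (12), with $C$ replaced by 0, gives $1/R\succeq0$ and $\mathbf h/R\succeq0$.

### 5.1. The equation for $E$

Define
$$\begin{aligned}
DY&=\nabla Y+Y'\mathbf f,\\
\mathcal TY&=\ell Y'+4\langle\mathbf f,\nabla Y'\rangle+2\|\mathbf f\|^2Y'',\\
\mathcal N&=2\Lambda+\Omega-(1+(a+b)y)\partial_y+\mathcal T.
\end{aligned}$$
Both $D$ and $\mathcal T$ preserve $\succeq0$.

Substitute $x=X(y)$ in (4), and use (6) and (8). The terms containing $\omega$ cancel, leaving
$$(\mathcal N+a)(G\circ X)=0.$$
By (2),
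$$\mathcal N(YZ)=Y\mathcal NZ+Z\mathcal NY+4\langle DY,DZ\rangle.$$
Taking $Y=1/Z$ gives, for any invertible series $Z$,
$$Z^2(\mathcal N+a)(1/Z)=-(\mathcal N-a)Z+4\|DZ\|^2/Z.$$
By Lemma 2, the left side vanishes for $Z=Z_0-E$. Subtract the same identity for $Z=Z_0$. With $\beta=1/Z_0=Q/g\succeq0$, the result is
$$E'=\bigl(2\Lambda+\Omega-a-(a+b)y\partial_y\bigr)E+\mathcal TE+\Sigma+4\Psi,\tag{15}$$
where
$$\Sigma=Z_0^2(\mathcal N+a)\beta,\qquad \Psi=\frac{E\|\mathbf r\|^2+2\langle\mathbf r,DE\rangle+\beta\|DE\|^2}{1-\beta E},\qquad \mathbf r=-\beta\,DZ_0.$$

**Lemma 5.** We have $\mathbf r\succeq0$ and $\Sigma\succeq0$.

*Proof.* We have $\nabla Z_0=-\mathbf h/(yQ^2)$ and $Z_0'=-\kappa/(yQ^2)$. By (14),
$$\mathbf f=\frac{\mathbf h}R+\frac{Q^2}M\Bigl(\nabla C+C'\frac{\mathbf h}R\Bigr).$$
Since $R+\kappa=gQ$, it follows that
$$\mathbf r=\frac{\mathbf h}{yR}+\frac{\beta\kappa}{yM}\Bigl(\nabla C+C'\frac{\mathbf h}R\Bigr)\succeq0.$$

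For $\Sigma$, first compute
$$\beta'=\frac\kappa{yg^2},\qquad \nabla\beta'=\Bigl(\frac{z(4+3\alpha+4z+\alpha z)}{yg^3},\ \frac{1+z}{g^2}\Bigr),\qquad \beta''=\frac{2z(2+3\alpha+6z+\alpha z)}{y^2g^3}.$$
In particular, $g^2\beta'$, $g^2\nabla\beta'$ and $g^2\beta''$ are all $\succeq0$. Put
$$P_0=(2\Lambda+\Omega+a)\beta-(1+(a+b)y)\beta',\qquad P_1=J\beta'+4\langle\mathbf h,\nabla\beta'\rangle+2K\beta''.$$
Using (14) and $1/M=1/R+Q^2C'/(RM)$, we get
$$\Sigma=\frac{g^2(RP_0+P_1)}{Q^2R}+\frac{g^2}M\Bigl[\frac{C'P_1}R+(\Lambda C+\Phi')\beta'+4\langle\nabla C,\nabla\beta'\rangle+2\Phi\beta''\Bigr].\tag{16}$$
The second summand is $\succeq0$. To see this, attach the factor $g^2$ to the derivative of $\beta$ in each term, and in $P_1/R$ use $1/R\succeq0$ and $\mathbf h/R\succeq0$.

The first summand is an explicit rational function. Besides the derivatives above, we need
$$I\beta=\frac{z(2+\alpha)}{g^2},\quad I^2\beta=\frac{z(1+z)(2+\alpha)}{g^3},\quad \partial\beta=\frac yg,\quad \partial I\beta=\frac{yz}{g^2},\quad \partial^2\beta=0.$$
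Substitution gives
$$\frac{yg^3}zP_0=4byQ+(4+3\alpha+2\alpha^2)+(-4+4\alpha+2\alpha^2)z+\alpha z^2,$$
$$\begin{aligned}
\frac{yg^3}zP_1={}&4byQ(2Q-R)+(6\alpha+4\alpha^2+\alpha^3)+(56+90\alpha+58\alpha^2+12\alpha^3)z\\
&+(48+82\alpha+32\alpha^2+3\alpha^3)z^2+(24+14\alpha+2\alpha^2)z^3.
\end{aligned}$$
Multiplying the first by $R$ and adding the second yields
$$Q^2\bigl[8by+4+28z+8\alpha z+\alpha(1-z^2)\bigr].$$
So the first summand of (16) equals
$$\frac{cy}R\Bigl[\frac{8by+4+28z+8\alpha z}{g}+\alpha(1+z)\Bigr]\succeq0.\qquad∎$$

### 5.2. The induction

Put $\mathcal L_n^B=2\Lambda+\Omega-a-n(a+b)$ and $E_1=0$. Equation (15) reads
$$(n+1)E_{n+1}=\mathcal L^B_nE_n+[y^n](\mathcal TE+\Sigma+4\Psi)\qquad(n\ge1).\tag{17}$$
Assume $E_m\succeq0$ for $2\le m\le n$. Since $\ell$ and $\mathbf f$ are divisible by $y^2$, the last term of (17) involves only these $E_m$. It is $\succeq0$ by Lemma 5 and the formula for $\Psi$.

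For $\mu=c^ib^ja^k$ of weight $n$,
$$\mathcal L_n^B\mu=\bigl(p^B(\mu)\,a+q^B(\mu)\,b\bigr)\mu+c\bigl[2(a+b)\partial^2+(8i+8)\partial\bigr]\mu,$$
where
$$\begin{aligned}
p^B(\mu)&=\tfrac12\bigl[(2i+1)(2i+2j+1)-(2n+3)\bigr]=2i^2+2ij-k-1,\\
q^B(\mu)&=\tfrac12\bigl[(2i+1)(2i+2k+1)-(2n+1)\bigr]=2i^2+2ik-j.
\end{aligned}$$

Suppose $\mu$ occurs in $E_n$. As in §4.3, there are simple permutations of length $2n+1$ with $(\operatorname{des},\operatorname{ides})$ equal to $(2i,2i+2j)$ and to $(2i+2j+2k,2i+2k)$. Lemma 3 gives $p^B(\mu),q^B(\mu)\ge0$. Hence $E_{n+1}\succeq0$. This proves positivity and the necessity of the two inequalities.

Conversely, let $p^B(\mu),q^B(\mu)\ge0$, so that $i\ge1$. The monomial $c$ occurs, since (17) gives $E_2=2c$. For any other $\mu$, take
$$\nu=\begin{cases}\mu/a&\text{if }k\ge\max(j,1),\\ \mu/b&\text{if }j>k,\\ c^{i-1}b&\text{if }j=k=0.\end{cases}$$
The formulas above give $p^B(\nu),q^B(\nu)\ge0$ in each case. In the first case $p^B(\nu)=p^B(\mu)+1>0$, and in the second $q^B(\nu)=q^B(\mu)+1>0$. In the third case the term $c\,\partial\nu$ produces $\mu$. So $\mu$ occurs in the image of $\nu$, and induction on the weight proves Theorem B. ∎

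**Example.** Recurrence (17) gives $E_3=(a+4b)c$ and $E_4=(9ab+b^2)c+50c^2$.

## 6. Consequences

Iterating the decomposition of §3 assigns to each permutation a plane tree. Its internal nodes are labelled by $12$, $21$, or simple permutations of length at least 4. The *shape* of the permutation is this tree with the labels removed.

**Corollary.**

1. The descent polynomials of simple permutations of length $n\ge4$, and of simple signed permutations of rank $n\ge2$, have nonnegative Foata–Schützenberger expansions. In particular, they are unimodal.
2. The permutations of any fixed shape have a γ-positive enumerator.
3. The block-wise simple permutations of length $n$, meaning those with no block that is a sum or skew sum, have a γ-positive enumerator.
4. The permutations of length $n$ with $|\pi(u+1)-\pi(u)|\ne1$ for all $u$ have a γ-positive enumerator.

*Proof.* For part 1, set $t=1$ in Theorems A and B.

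Parts 2 and 3 were previously known conditionally on the conjecture. By [ABERS, §4], the enumerator of a shape is a product of factors $C_m$, $2c^r$ and $ac^r$. This gives part 2. The block-wise simple permutations are those whose shape has no binary node [BERS], which gives part 3.

For part 4, use inclusion–exclusion, marking adjacent entries of consecutive values with weight $-1$. Maximal marked strings are monotone blocks, and contracting them leaves an arbitrary permutation. By (5), the signed generating function of one such block, possibly a singleton, is $X_0(x)$. So the required generating function is $W=F(X_0(x))$.

Lemma 2 gives $X_0(W)-X_0(x)=C(W)$. Computing the divided difference of $X_0$ from (5), we obtain
$$W=x+\frac{Q(x)\,Q(W)\,C(W)}{1-c(x+W)^2-ac\,xW(x+W)-c^2x^2W^2}.$$
Since $C$ is divisible by $y^4$, induction on the power of $x$ gives $W\succeq0$. ∎

Summing part 2 over all shapes gives $F\succeq0$. This is Lin's theorem, and at $t=1$ it gives the γ-positivity of Foata and Schützenberger. Lin's type B theorem then follows from Theorem B and Lemma 2, because
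$$G=\frac{\beta}{1-\beta E}\circ F\succeq0.$$
None of these earlier positivity theorems was used in the proofs above.
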